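# The Complexity of Weakest Assumptions for Synthesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a specification is unrealizable, one wants a weakest assumption on the inputs under which it becomes realizable. Brenguier (2016) characterised these assumptions but gave no algorithm for them. We determine the complexity of deciding whether one exists and of constructing it. The problem is EXPTIME-complete for parity automata, 2EXPTIME-complete for GR(1) and 3EXPTIME-complete for LTL, with matching bounds on the size of the assumption. For implications between safety automata, a weakest assumption always exists and is computable in polynomial time, and no larger topological class guarantees existence. We then treat admissible strategies when both players have imperfect information. Their existence is decidable, with tight bounds, if the controller's sensing is public. One private sensing decision makes it Σ¹₃-complete.

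## 1. Introduction

### 1.1 The problem

Let I and O be finite alphabets and let L ⊆ (I×O)^ω be an ω-regular *specification*. A *controller* is a map σ: I\* → O. On input u = u₀u₁… it outputs σ(u_{<i}) in round i, where u_{<i} = u₀…u_{i−1}. Let W(σ) be the set of inputs on which the resulting play lies in L.

An *assumption* is a set A ⊆ I^ω. It is *sufficient* if A ⊆ W(σ) for some σ. It is *optimal* if it is an inclusion-maximal sufficient set. A controller σ is optimal if W(σ) is. These are Brenguier's optimal input assumptions and remorsefree-admissible strategies [8].

Optimal assumptions need not exist. With an input bit z and an output bit c, consider

  F c ∧ G(c → X G ¬z).  (1)

The controller must eventually announce, correctly, that z will never hold again. Announcing one round later is always strictly better.

Two differences from [8] are immaterial.

*Timing.* In [8] the controller sees the current input. Letting the specification ignore the first output letter converts that model into ours and preserves the sufficient sets. Letting it ignore the first input letter converts ours into that model. The optimal sets then become the unions ⋃_{a∈I} aA_a with every A_a optimal.

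*Regularity.* In [8] assumptions are ω-regular. For ω-regular A, the controllers with W(σ) ⊋ A form a regular tree language. If this language is nonempty, it contains a finite-state controller, so A can be enlarged by an ultimately periodic word. Hence an assumption that is maximal among the ω-regular, the LTL-definable, or the regular safety sufficient assumptions is optimal in our sense.

### 1.2 Previous results

Chatterjee, Henzinger and Jobstmann [11] and Anand et al. [3] compute assumptions on the edges of the synthesis game. Brenguier [8] computes assumptions that are maximal among those the environment can ensure. All of these may refer to the controller's outputs. For assumptions on inputs alone, [8] proves the correspondence with remorsefree-admissible strategies and shows that there can be infinitely many optimal ones. It gives no existence test or construction.

A *greatest* sufficient assumption exists exactly when there is a dominant, or good-enough, controller. Deciding this is 2EXPTIME-complete for LTL [1, 12], like realizability. It does not cover specifications that force a trade-off between inputs.

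With perfect information on both sides, admissible (best-effort) strategies always exist [6] and cost no more than ordinary synthesis [2, 13]. Brenguier, Pauly, Raskin and Sankur [9] showed that under imperfect information existence is guaranteed for closed objectives and fails in general. They also began the study of the existence problem for regular games.

Non-existence as such is therefore known, and for input assumptions bare decidability follows from Rabin's theorem. To my knowledge, the complexity and size of optimal input assumptions were open, as was the decidability of admissibility with imperfect information on both sides.

### 1.3 New results

Put exp₀(n) = n and exp_{k+1}(n) = 2^{exp_k(n)}.

**Theorem 1.** Let k = 1 for deterministic parity automata with any number of priorities, k = 2 for GR(1) formulas [7], and k = 3 for LTL formulas.

1. Deciding whether a specification has an optimal assumption is k-EXPTIME-complete. Hardness holds already for intersections of a safety and a co-safety property.
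2. If an optimal assumption exists, an ω-regular one and a finite-state controller for it can be computed in time exp_k(poly). The same holds for optimal assumptions required to contain a given assumption H, presented in the same formalism.
3. There are specifications of size poly(n) that have optimal assumptions, but for which every nondeterministic Büchi automaton recognising an optimal assumption has at least exp_k(n) states.

For GR(1) and LTL this is one exponential more than synthesis itself.

**Theorem 2.** Let L be an implication S₁ → S₂, where S₁ and S₂ are given by deterministic safety automata. Every sufficient assumption is contained in an optimal one. An optimal controller that is positional on the product automaton can be computed in polynomial time.

Conversely, consider a class of Borel specifications closed under continuous preimages. If it has a member that is not the union of an open and a closed set, then it contains (1) and all intersections of a safety and a co-safety property.

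For the third theorem, a *game with imperfect information* consists of L and a deterministic finite transducer. In round i the transducer reads (a_i, b_i) ∈ I×O. It emits an observation o_i ∈ Ω for the controller and o′_i ∈ Ω′ for the environment. With LTL specifications it may be given by circuits.

Strategies are maps σ: Ω\* → O and τ: Ω′\* → I. Write σ ≼ σ′ if σ′ wins against every τ against which σ wins. A ≼-maximal controller is *admissible*. If the environment is *blind* (|Ω′| = 1), its strategies are input words, and admissible means optimal.

Sensing is *public* if o_i is a fixed function of (a_i, o′_i). This covers a controller that sees all inputs, an environment that sees everything, and every architecture in which each side sees a fixed subset of the other's signals.

**Theorem 3.**

1. With public sensing, the existence of an admissible controller is 2EXPTIME-complete for deterministic parity automata and 3EXPTIME-complete for LTL. If one exists, a finite-state one exists.
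2. In general the problem is Σ¹₃-complete. This holds already for a blind environment, a deterministic co-Büchi specification, and a controller whose only private sensing decision is whether to turn off one sensor in round 0.
3. For a blind environment and unrestricted sensing, the existence of an ω-regular optimal assumption, or equivalently of a finite-state admissible controller, is Σ⁰₁-complete.

### 1.4 Standard facts used

* **(F1)** Borel games are determined [17]. Parity games on countable graphs are positionally determined. Finite ones with d priorities are solvable in time size^{O(d)} [15].
* **(F2)** LTL translates into nondeterministic Büchi automata (NBA) with 2^{O(n)} states [22]. An NBA with n states has an equivalent deterministic parity automaton with 2^{O(n log n)} states and O(n) priorities [20].
* **(F3)** Alternating parity tree automata are complemented by dualising. One with n states and d priorities has a nondeterministic equivalent with 2^{poly(n,d)} states and poly(n,d) priorities [18]. Nonemptiness of the latter is a parity game, whose solution yields a regular tree [15].
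* **(F4)** For k ≥ 1, alternating space exp_{k−1}(poly) equals k-EXPTIME [10].
* **(F5)** Discounted Markov decision processes are solvable in polynomial time by linear programming. A deterministic policy is optimal exactly when it takes a Bellman-optimal action after every history of positive probability [21].

## 2. The algorithm

Let L be given by a deterministic parity automaton with states Q, initial state q₀ and transition function δ: Q×I×O → Q.

Comparing two controllers involves an implication between two parity conditions. Converting it to a parity condition and then complementing a tree automaton would cost two exponentials. We avoid this by showing that optimality has a positional certificate.

Fix a controller σ. Its *covering game* has positions (w, p, b) ∈ I\*×Q×O. From such a position, Defender picks a ∈ I, Rival then picks b′ ∈ O, and play moves to (wa, δ(p,a,b), b′). Defender wins if the limit input word lies in W(σ) and the sequence of states is rejecting.

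This condition is Borel. It is unaffected by removing a finite prefix of the play, because each position records the whole input so far. Let D_σ be the set of positions from which Defender wins.

**Lemma 4.** Defender has one positional strategy that wins from every position of D_σ.

*Proof.* Fix v ∈ D_σ and a strategy θ winning from v. Let T be the set of words occurring in positions reachable from v under θ.

Suppose that all sufficiently long prefixes of an infinite word u lie in T. The finite θ-plays from v whose words are prefixes of u form an infinite, finitely branching tree. By König's lemma, some infinite θ-play has limit word u. Hence u ∈ W(σ).

Now consider the parity game in which Defender must keep the word in T and make the state sequence rejecting. The strategy θ wins it from v, so by (F1) some positional strategy f_v does too. By the previous paragraph, f_v wins the covering game from v.

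Enumerate D_σ as v₀, v₁, …, and let R_i be the set of positions reachable from v_i under f_{v_i}. Then f_{v_i} wins from all of R_i. At a position v, play f_{v_i} for the least i with v ∈ R_i. Along a play this index never increases. It is therefore eventually constant, and Defender wins. ∎

Let D be any set of positions. An *improvement avoiding D* is a play (u,v) ∈ L with u ∉ W(σ) whose run p₀p₁… satisfies (u_{<i}, p_i, v_i) ∉ D for all i.

**Lemma 5.** The controller σ is optimal if and only if there is no improvement avoiding D_σ.

*Proof.* Suppose W(σ′) ⊋ W(σ). From every position reached by σ′, Rival wins by continuing with σ′. So the play of σ′ on any u ∈ W(σ′)∖W(σ) is an improvement avoiding D_σ.

Conversely, let (u,v) be such an improvement. By determinacy, Rival has a winning strategy from each position (u_{<i}, p_i, v_i). Define σ′ to output v_i after u_{<i}. If the input first differs from u in round i, let σ′ follow Rival's winning strategy from that position. Then σ′ wins on u and on every word of W(σ). ∎

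A *certificate* labels each w ∈ I\* with an output σ(w), a set D_w ⊆ Q×O and a function f_w: Q×O → I. The sets D_w describe a set D of positions, and the functions f_w describe a positional strategy f. The certificate is *valid* if:

* **(C1)** Defender wins every play that starts in D and follows f;
* **(C2)** there is no improvement avoiding D.

By Lemmas 4 and 5, an optimal σ has a valid certificate with D = D_σ. Conversely, (C1) gives D ⊆ D_σ, so (C2) and Lemma 5 imply that σ is optimal.

**Proof of the upper bounds in Theorem 1.** Any failure of (C1) or (C2) is visible on a single branch u of the labelled tree. An NBA reading u and its labels tracks the run q of σ and guesses a second run p.

* For (C1), it guesses a starting position in D and Rival's moves, and checks that u follows f from there. It accepts if q is rejecting or p is accepting.
* For (C2), it guesses v and checks that D is avoided. It accepts if q is rejecting and p is accepting.

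It tests the parity conditions by guessing the least recurring priority of each run. So it has polynomially many states, over an exponential alphabet. To require H ⊆ W(σ), add a third kind of failure: u ∈ H and q is rejecting.

Valid certificates are exactly the winning strategies of a player who chooses labels, against an opponent who chooses inputs, with the goal of avoiding the language of this NBA. By (F2) this is a parity game of exponential size with polynomially many priorities. By (F1) it can be solved in exponential time. A positional winning strategy gives a finite-state optimal σ. Its product with the automaton for L recognises W(σ).

An LTL formula has a deterministic parity automaton of doubly exponential size. A GR(1) formula has one of exponential size, which stores the last valuation, violation flags and counters for the recurrence conditions. This gives the other two bounds. ∎

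## 3. A gadget for lower bounds

All our lower bounds use one construction. It uses (1) to turn "the assumption is *not* sufficient for R" into a requirement on optimal assumptions. Endless postponement is a familiar obstacle to admissibility; see [5].

Let P and R be specifications with the same input alphabet I. For later use, they may come with observation maps g_P and g_R on I, so that their controllers see only g_P(a), respectively g_R(a), of an input a. Unless stated otherwise, both maps are the identity.

Define a specification P ▷ R as follows. Add a visible input bit z and an output bit c. The controller's first output also selects a mode.

* In mode P, it observes through g_P and must satisfy P ∧ G¬z.
* In mode R, it observes through g_R and must satisfy R ∧ F c ∧ G(c → X G¬z).

For A ⊆ I^ω, write A⁰ for A with the track z = 0^ω added.

**Lemma 6.** If R ≠ ∅, the optimal assumptions of P ▷ R are exactly the sets A⁰ such that A is optimal for P and not sufficient for R.

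*Proof.* We first show that no controller ρ in mode R is optimal. If W(ρ) is empty, this follows from R ≠ ∅.

Otherwise, let ρ′ simulate ρ with two changes. If ρ first outputs c in round i, then ρ′ outputs c only in round i+1, and it feeds z = 0 to the simulation in all rounds after i. Then W(ρ′) ⊇ W(ρ). Take a word of W(ρ), with its round i, and change z_{i+1} to 1. The controller ρ loses on the new word and ρ′ wins on it. So the inclusion is strict.

The sets won in mode P are exactly the sets A⁰ where A is the set won by some controller for P. Moreover, A⁰ is contained in a set won in mode R if and only if A is sufficient for R. In one direction, restrict the controller to z = 0^ω. In the other, output c immediately.

An optimal set must therefore be A⁰ with A optimal for P. If A is sufficient for R, then A⁰ ⊆ W(ρ) ⊊ W(ρ′) for some ρ in mode R, so A⁰ is not optimal. If A is not sufficient for R, no controller in either mode wins a proper superset of A⁰. ∎

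If P and R are co-safety properties, then P ▷ R is the intersection of a safety and a co-safety property.

## 4. Lower bounds for Theorem 1

The assumption will spell out a computation tree. It will be sufficient for R exactly when that tree contains an error. Addressed cells and challenged address bits are classical devices, as in [19].

### 4.1 Computations

Fix a space-bounded alternating machine with binary branching and an input of length n. Let ι be its initial configuration without trailing blanks. Choose N = 2^m larger than both |ι|+2 and the space bound plus 2.

Write the computation row by row, with rows of length N. This gives the following *cell game*. The cells are K_i = (y_i, e_i, d_i) for i = 0, 1, …. Prover chooses the bit e_i, and then the opponent chooses the bit d_i. The symbols y_i belong to a fixed alphabet and are forced by

  y₀…y_N = # ι ␣…␣ #,  y_{i+N+1} = f(K_i, K_{i+1}, K_{i+2}).  (2)

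Here f is the machine's local rule. It preserves #. It takes existential choices from the bit e, and universal choices from the bit d, of the cell under the head. On acceptance it writes a special symbol *acc*, which does not occur in ι. Prover can force *acc* to appear if and only if the machine accepts.

We encode each cell by a *block* of m rounds. Let Γ be the alphabet whose letters consist of an index in {0,…,m−1}, an address bit, a symbol y, a bit e and an end flag.

A *transcript* is a finite word over Γ×{0,1} in which exactly the last letter has the end flag. The second component of a letter is its *direction* d. The cell of a block is read from the block's first round. Its address is spelled by its m address bits, most significant first.

A transcript is *well formed* if:

* the indices count cyclically from 0 and finish at m−1;
* the first block has address 0;
* the block symbols begin with #ι and continue with blanks until the next block of address 0, which exists and carries #;
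* the last block carries *acc*.

It is *correct* if, in addition, consecutive addresses increase by 1 modulo N and the rule in (2) holds wherever it applies. Correct transcripts encode the finite plays of the cell game that end in *acc*.

### 4.2 Exhibiting an error

A *marking* μ places marks α and β on rounds of a transcript x. For j ∈ {0,…,m−1}, define Err(x,μ,j) to hold if x is not well formed, or if each mark occurs exactly once, α precedes β, and one of the following holds.

* **(a)** The marks lie in consecutive blocks and have the same index. The address bit at β differs from the address bit at α plus the carry, modulo 2. The carry is 1 exactly when all later address bits in α's block are 1.
* **(b)** The marks are the first rounds of blocks i and i′. Exactly one of the blocks i+1,…,i′ has address 0. Block i′+1 exists and y_{i′+1} ≠ f(K_i,K_{i+1},K_{i+2}). The addresses of blocks i and i′ agree in bit j.

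**Lemma 7.** A transcript x is incorrect if and only if there is μ such that Err(x,μ,j) holds for all j.

*Proof.* We may assume that x is well formed. A wrong increment is exhibited by (a). If all addresses are right, a violation of (2) at i is exhibited by (b) with i′ = i+N.

If x is correct, (a) never holds. If (b) held for all j, the two addresses would be equal. Since exactly one address among blocks i+1,…,i′ is 0, we would have i′ = i+N. This contradicts (2). ∎

### 4.3 The two specifications

An input letter is a triple (γ,d,j) ∈ Γ×{0,1}×{0,…,m−1}. Both specifications require that an end flag occurs. Let E be the first round with an end flag, and let x be the transcript in rounds 0,…,E.

* **P.** The controller outputs a letter of Γ. This letter must equal γ in every round up to and including E. Also, j must be 0 in every round before E.
* **R.** The controller outputs a predicted direction and marks. It wins if some prediction up to and including round E differs from the actual direction. It also wins if Err(x,μ,j_E) holds, where μ is its marking.

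Both are nonempty co-safety properties.

As long as a controller for P has not lost and no end flag has occurred, its history is determined by the directions. It therefore defines a map t: {0,1}\* → Γ, and every such map arises in this way.

A direction sequence d generates the letters (t(d_{<i}), d_i). It *yields* a transcript if an end flag appears. Let X(t) be the set of transcripts yielded. The controller wins exactly the set A(t) of inputs that begin with a transcript in X(t) and have j = 0 before its last round.

Call t *honest* if every direction sequence yields a correct transcript. An honest t exists if and only if Prover wins the cell game. To extract Prover's strategy from t, fix the unused directions to 0.

**Lemma 8.** The optimal assumptions of P ▷ R are exactly the sets A(t)⁰ with t honest.

*Proof.* By Lemma 6, three claims suffice.

*If t is not honest, then A(t) is sufficient for R.* Choose a sequence d that yields either no transcript or an incorrect transcript x. In the second case take μ from Lemma 7, and in the first use no marks. Consider the controller that predicts d and outputs μ, whatever the input. On an input in A(t), either the directions differ from d by round E, or the transcript is x and Err holds for every j. In both cases it wins.

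*If t is honest, then A(t) is not sufficient for R.* Given a controller for R, build an input round by round. Take γ from t, take the direction that the controller predicts, and put j = 0 before the end flag. This produces a correct transcript x. The marks up to and including round E do not depend on j_E. By Lemma 7 we can choose j_E so that Err fails. The controller loses on any extension of this word, and every extension lies in A(t).

*If t is honest, then A(t) is optimal for P.* If A(t) ⊆ A(t′), then X(t) ⊆ X(t′). Each direction sequence matches one transcript of X(t) and at most one transcript of X(t′). Hence X(t) = X(t′). ∎

Thus P ▷ R has an optimal assumption if and only if the machine accepts.

### 4.4 Sizes of the specifications

**Parity automata.** A deterministic Büchi automaton for P ▷ R needs to store:

* a constant number of indices, symbols and flags;
* a counter up to |ι|+1;
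* the addresses of the two marked blocks.

This takes O(m + log n) bits. For m = O(log n), the automaton has polynomial size, and N can exceed any given polynomial. By (F4), the problem is EXPTIME-hard.

**GR(1).** Take m = poly(n). The same automaton has polynomially many state bits. They are updated by copying, shifting, incrementing and comparing, so the transition relation has a Boolean formula of polynomial size.

Add the state bits as outputs, and require that they start correctly, are updated correctly, and are accepting infinitely often. This is a GR(1) formula. The sufficient sets are unchanged, because the current state is a function of earlier rounds. Since N is now exponential, the problem is 2EXPTIME-hard.

**LTL.** Take m = 2^r with r = poly(n). Encode the index and j by propositions k₁,…,k_r and j₁,…,j_r. Write *bit* for the address bit, and *first* and *last* for the indices 0 and m−1.

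We interpret formulas on rounds 0,…,E. To obtain ordinary LTL, replace Xψ by ¬end ∧ Xψ and φ U ψ by (¬end ∧ φ) U ψ. Define

* Bψ = ¬last U (last ∧ Xψ), which evaluates ψ at the start of the next block;
* zero = first ∧ (¬bit U (last ∧ ¬bit)), which says that a block of address 0 starts here;
* carry = (X bit) U last;
* sel = ¬last U (bit ∧ ⋀_h (k_h ↔ F(end ∧ j_h))), which at the start of a block gives bit j_E of its address.

Well-formedness is expressed by an r-bit counter, at most |ι|+1 nested uses of B, and *zero*.

A property ψ of the round marked α is read by F(α∧ψ), and likewise for β. Condition (a) is a Boolean combination of such readings of k_h, *bit*, *carry* and B(¬last U β).

In (b), the cells are read using B. Agreement in bit j is F(α∧sel) ↔ F(β∧sel). The condition on address 0 is

  F(α ∧ XF(zero ∧ Fβ)) ∧ ¬F(α ∧ XF(zero ∧ XF(zero ∧ Fβ))).

The remaining parts of P ▷ R are immediate. The formula has polynomial size, while N = 2^{2^r}. So the problem is 3EXPTIME-hard. This proves part 1 of Theorem 1.

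For honest t, the set X(t) is finite by König's lemma, so A(t)⁰ is an LTL-definable safety property. The lower bounds therefore also hold if one asks only for assumptions of that kind.

### 4.5 Sizes of the assumptions

Apply the construction to a deterministic machine that uses space O(exp_{k−1}(n)), counts to exp_k(n), and accepts. Optimal assumptions exist by Lemma 8. Each is nonempty, and each of its words begins with a transcript of length at least exp_k(n).

Suppose an NBA with M states accepts a word containing an end flag. Deleting loops before the first flag gives an accepted word with a flag among its first M letters. Hence an NBA for an optimal assumption has M ≥ exp_k(n). This completes the proof of Theorem 1. ∎

Optimal controllers also need k-fold exponential size, since their product with the specification automaton recognises the assumption. For k = 3, (F2) shows that every LTL formula defining an optimal assumption has doubly exponential length.

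## 5. The tractable class: proof of Theorem 2

Take the product of the two safety automata. Let V be the set of states from which some controller wins on all inputs. The game is weak, so V and a positional strategy winning from all of V are computable in polynomial time.

Replace V by an accepting sink ⊤. The sufficient sets do not change, because a controller can switch to the winning strategy on entering V.

Let U be the set of remaining states in which neither S₁ nor S₂ has been violated. All states in which S₁ has been violated belong to V. So a run is now accepting exactly when it reaches ⊤ or stays in U forever. A run that leaves U never returns.

Let T(σ) be the set of finite input words after which σ is in ⊤. By the definition of V,

  w ∈ T(σ) if and only if wI^ω ⊆ W(σ).

In particular, W(σ) ⊆ W(σ′) implies T(σ) ⊆ T(σ′).

**Construction.** For X ⊆ I\*, put ‖X‖ = Σ_{w∈X} (2|I|)^{−|w|}. This weight is finite and strictly monotone under inclusion.

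Make the inputs independent and uniformly random. Then ‖T(σ)‖ is the expected reward, with discount 1/2, when ⊤ has reward 1 and all other states have reward 0. Solve this decision process and delete every output choice that is not Bellman-optimal. By (F5), the controllers of the pruned automaton are exactly those that maximise ‖T(σ)‖.

Let Z be the set of states from which the pruned automaton has an infinite path inside U. A run of the pruned automaton never enters Z from outside. Let C(σ) be the set of words after which σ is in Z. Solve a second discounted process, on the pruned automaton with reward 1 on Z. This gives a positional controller σ\* that maximises ‖C(σ)‖ among the pruned controllers.

**Optimality.** Every w ∈ C(σ\*) has an extension wa ∈ C(σ\*), since otherwise changing the output after w would increase the weight. So w extends to an infinite word u whose run stays in Z. This word lies in W(σ\*) and has no prefix in T(σ\*).

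Suppose W(σ) ⊇ W(σ\*). Then T(σ) ⊇ T(σ\*). Maximality of the weight gives equality, so σ is a pruned controller.

For w and u as above, σ wins on u without reaching ⊤. Its run therefore stays in U, and hence in Z. Thus C(σ) ⊇ C(σ\*), and maximality again gives equality.

A pruned controller wins exactly the words that have some prefix in T or all prefixes in C. Hence W(σ) = W(σ\*), and σ\* is optimal.

**Extension.** Consider a chain of sets W(σ_i). View the controllers as a net ordered by inclusion of these sets, and let σ be a cluster point in the compact space of controllers.

Let u ∈ W(σ_i). If a prefix of u lies in T(σ_j) for some j, then it does so for all later members, and hence for σ. Otherwise all members after σ_i keep the run on u inside U, and hence so does σ. In both cases u ∈ W(σ). So every chain has an upper bound, and Zorn's lemma gives an optimal assumption above any sufficient one.

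**Sharpness.** Wadge's lemma [17] says that for Borel sets K and K′, either K′ is a continuous preimage of K, or K is a continuous preimage of the complement of K′.

Let K′ be the intersection of a closed and an open set. In the second alternative, K is the union of an open and a closed set. If K is not of that form, the first alternative must hold. ∎

## 6. Imperfect information: proof of Theorem 3

### 6.1 Public sensing

**Upper bounds.** Call two plays *coupled* if they have the same input in every round i such that their environment observations agree before round i. Two plays are consistent with a common environment strategy exactly when they are coupled. Thus σ ⋠ σ′ if and only if a winning play of σ is coupled with a losing play of σ′.

With public sensing, coupled plays give the controller the same observations for as long as they give the environment the same observations.

Consider the tree Ω\* labelled by (σ,σ′). An alternating Büchi tree automaton checks σ ⋠ σ′ as follows. It guesses the common inputs. Along one branch it simulates two copies of the transducer, an NBA for L on the first play, and an NBA for the complement of L on the second. If the environment observations ever differ, it splits into two copies, which continue to guess their plays independently.

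Let s bound the size of this automaton and of its alphabets. Then s is polynomial for parity automata and exponential for LTL.

Dualisation and intersection give an alternating parity automaton with O(s) states for "σ ≼ σ′ and σ′ ⋠ σ". Make it nondeterministic by (F3), project away σ′, dualise, and apply (F3) again. The result recognises the admissible controllers. It has exp₂(poly(s)) states and exp₁(poly(s)) priorities. Its emptiness can be tested, and a finite-state member found if there is one, in time exp₂(poly(s)).

**Lower bounds.** For LTL, use Theorem 1.

For parity automata, modify Section 4 as follows. The environment is blind, and j is hidden from the controller in both modes, so sensing is public. The specification P does not mention j, and R uses j₀ in place of j_E.

The proof of Lemma 8 is unchanged, because the marks still do not depend on the value of j that is used. The automaton now stores j₀ and only one bit of each marked address. It therefore has polynomial size for m = poly(n). This gives 2EXPTIME-hardness.

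### 6.2 Private sensing

**Membership in Σ¹₃.** The predicate win(σ,τ) is arithmetical. An admissible controller exists if and only if

  ∃σ ∀σ′ ∀τ′ ∃τ [ (win(σ,τ) ∧ ¬win(σ′,τ)) ∨ (win(σ′,τ′) → win(σ,τ′)) ].

**Hardness.** Effectively analytic sets are projections of Π⁰₂ sets [17]. A Π⁰₂ subset of Cantor space consists of the sequences with infinitely many prefixes in some decidable set. So every Σ¹₃ sentence can effectively be put in the form

  ∃X ∀Y ∃Z: M accepts infinitely many prefixes of X⊗Y⊗Z.  (3)

Here X, Y, Z range over {0,1}^ω, the symbol ⊗ combines sequences letter by letter, and M is a deterministic Turing machine that halts on every input.

Write the configurations of M as words over an alphabet Δ, with initial configuration q₀w on input w. Include in Δ a letter ⋆ that occurs in no configuration.

A *violation* is a tuple (C,b,C′,b′) of two words and two bits such that either

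* C′ is the successor configuration of C and b ≠ b′; or
* C = C′ is a halting configuration and b = b′ differs from its verdict (1 for accept, 0 for reject).

A finite automaton reading C and C′ in parallel recognises the violations. Call t: Δ\* → {0,1} *consistent* if no tuple (C,t(C),C′,t(C′)) is a violation.

For consistent t, we have t(q₀w) = 1 exactly when M accepts w. Put X_t(k) = t(⋆^{k+1}). Every sequence is X_t for some consistent t: label each configuration by whether M accepts from it, and label the words in ⋆⁺ freely.

The inputs are pairs (x_i,ℓ_i) ∈ Δ×{0,1}.

*Specification P.* The controller sees the inputs and must output ℓ_i in every round i. The sets won by its controllers are exactly the sets

  A(t) = { (x,ℓ) : ℓ_i = t(x_{<i}) for all i }.

Each contains exactly one word for each x. Hence all of them are optimal for P.

*Specification R.* The controller sees nothing, so it outputs a fixed word. Its first letter selects one of two kinds of output.

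* **Kind 1.** The output must spell a violation (C,b,C′,b′). The two bits are in the first letter. The two words are written in parallel from round 0 and then padded forever. The controller wins if, in addition, ℓ_{|C|} = b whenever C is a prefix of x, and ℓ_{|C′|} = b′ whenever C′ is a prefix of x.
* **Kind 2.** The output spells sequences X and Y, with X(k) and Y(k) in round k+1. The controller wins if both of the following hold:
  * ℓ_{k+1} = X(k) whenever x begins with ⋆^{k+1};
  * if x = q₀(X⊗Y⊗Z) for some Z, then ℓ contains finitely many 1s.

R is nonempty. It is a positive Boolean combination of regular safety, reachability and co-Büchi conditions. Hence P ▷ R has a deterministic co-Büchi automaton. The choice of mode is its only sensing decision.

An output of kind 1 wins on all of A(t) exactly when it names a violation with b = t(C) and b′ = t(C′).

An output of kind 2 wins on all of A(t) exactly when X = X_t and, for every Z, the map t equals 1 on only finitely many prefixes of q₀(X⊗Y⊗Z).

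Therefore A(t) is not sufficient for R if and only if t is consistent and X_t is a witness for (3). By Lemma 6, P ▷ R has an optimal assumption if and only if (3) is true. This proves part 2.

**Corollary 9.** There is a finite game that, provably in ZFC, has an admissible controller if and only if there is a nonconstructible real. If ZFC is consistent, it does not decide whether this game has an optimal assumption.

*Proof.* The set of constructible reals is Σ¹₂, so the existence of a nonconstructible real is a Σ¹₃ sentence. It is false in Gödel's constructible universe and true after adding a Cohen real [16]. Apply the reduction above. ∎

Finkel [14] proved independence results of this kind for counter and two-tape automata.

### 6.3 Regular assumptions

Let the environment be blind and let A be ω-regular. Each of the conditions A ⊆ W(σ) and W(σ) ⊄ A quantifies over a single play of σ. Both are therefore recognised by alternating tree automata on Ω\*.

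By (F3), an ω-regular optimal assumption is won by a finite-state controller. Conversely, a finite-state controller wins an effectively ω-regular set, and (F3) decides whether that set is optimal. Enumerating finite-state controllers shows that the problem is in Σ⁰₁.

For hardness, keep P and only the outputs of kind 1, and change the set of violations. The argument is in the spirit of undecidability results for automatic relations [4].

Let M be a deterministic machine with a one-way infinite tape, started on the empty input. If M runs for at least k steps, let w_k be the following word of length h = k+2, with two tracks:

* the configuration after k steps, padded with blanks;
* the word 0^{⌈h/2⌉}1^{⌊h/2⌋}.

Define a partial function *next* on two-track words. On the first track it appends a blank and performs one step of M. On the second it sends 0^i1^j to 0^{i+1}1^j if i+j is even, and to 0^i1^{j+1} otherwise. It sends w_k to w_{k+1}, and a finite automaton reading both words in parallel recognises its graph.

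Impose three requirements on S = t⁻¹(1):

* w₀ ∈ S;
* S is closed under *next*;
* S contains at most one word of each length.

Every failure is witnessed by a tuple (C,t(C),C′,t(C′)), and a finite automaton recognises the tuples that witness failures. Take these as the violations. By Lemma 6, the optimal assumptions are exactly the sets A(t)⁰ for which S meets the requirements.

The set A(t) is ω-regular if and only if S is regular. For the forward direction, S is obtained from the finite prefixes of A(t) by regular operations. The converse is immediate.

If M halts, the finite set of the words w_k meets the requirements. If M does not halt, then in every solution S the words of length at least 2 are exactly the w_k. Their second tracks form a nonregular language, so S is not regular.

Hence an ω-regular optimal assumption exists if and only if M halts. This completes the proof of Theorem 3. ∎

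## References

1. S. Almagor, O. Kupferman. Good-enough synthesis. CAV 2020.
2. B. Aminof, G. De Giacomo, S. Rubin. Best-effort synthesis: doing your best is not harder than giving up. IJCAI 2021.
3. A. Anand, K. Mallik, S. P. Nayak, A.-K. Schmuck. Computing adequately permissive assumptions for synthesis. TACAS 2023.
4. P. Barceló, D. Figueira, R. Morvan. Separating automatic relations. MFCS 2023.
5. N. Basset, I. Jecker, A. Pauly, J.-F. Raskin, M. Van den Bogaard. Beyond admissibility: dominance between chains of strategies. CSL 2018.
6. D. Berwanger. Admissibility in infinite games. STACS 2007.
7. R. Bloem, B. Jobstmann, N. Piterman, A. Pnueli, Y. Sa'ar. Synthesis of Reactive(1) designs. JCSS 78, 2012.
8. R. Brenguier. Optimal assumptions for synthesis. CONCUR 2016; arXiv:1604.03471.
9. R. Brenguier, A. Pauly, J.-F. Raskin, O. Sankur. Admissibility in games with imperfect information. CONCUR 2017.
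10. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. JACM 28, 1981.
11. K. Chatterjee, T. Henzinger, B. Jobstmann. Environment assumptions for synthesis. CONCUR 2008.
12. W. Damm, B. Finkbeiner. Does it pay to extend the perimeter of a world model? FM 2011.
13. M. Faella. Admissible strategies in infinite games over graphs. MFCS 2009.
14. O. Finkel. The complexity of infinite computations in models of set theory. LMCS 5(4), 2009.
15. E. Grädel, W. Thomas, T. Wilke (eds.). *Automata, Logics, and Infinite Games*. Springer, 2002.
16. T. Jech. *Set Theory*, 3rd ed. Springer, 2003.
17. Y. Moschovakis. *Descriptive Set Theory*, 2nd ed. AMS, 2009.
18. D. Muller, P. Schupp. Simulating alternating tree automata by nondeterministic automata. TCS 141, 1995.
19. G. Peterson, J. Reif. Multiple-person alternation. FOCS 1979.
20. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. LMCS 3(3), 2007.
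21. M. Puterman. *Markov Decision Processes*. Wiley, 1994.
22. M. Vardi, P. Wolper. Reasoning about infinite computations. Information and Computation 115, 1994.
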